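\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Spreading of wave packets with continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of the RAGE theorem in the supremum norm. For any self-adjoint operator and any orthonormal basis, the largest coordinate of a singular continuous state tends to zero in time average. For Jacobi matrices, including every discrete Schr\"odinger operator on $\Z$ with bounded potential, an absolutely continuous state spreads at a linear rate, with no time average. As consequences we obtain the limit law of the velocity whenever the density of states exists, and Gaussification of free fermions under a purely spectral hypothesis on the dynamics. We also construct a five-diagonal quasi-periodic matrix with purely absolutely continuous spectrum and a wave packet that travels forever without spreading.
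\end{abstract}

\maketitle

\section{Introduction}

The dynamical meaning of continuous spectrum is usually explained by the RAGE theorem of Ruelle, Amrein--Georgescu, and Enss \cite{Ru,AG,En}. If $H$ is self-adjoint on $\ell^2(\Z^d)$ and $\psi$ has continuous spectral measure, then $\psi_t=e^{-itH}\psi$ leaves every fixed finite set in time average. Guarneri, Combes, and Last \cite{Gu,Co,La} made this quantitative in terms of the regularity of the spectral measure. These results say that the particle escapes. They do not distinguish a wave packet that flattens out from one that keeps its shape and moves away.

In this article, we consider the problem of whether continuous spectrum forces the wave packet to flatten, in the sense that
\begin{equation}\label{eqn:spread}
\lim_{T\to\infty}\frac1T\int_0^T\sup_x|\psi_t(x)|^2\,dt=0.
\end{equation}
The supremum is inside the integral, so the site $x$ may follow the particle. Equivalently, the inverse participation ratio $\sum_x|\psi_t(x)|^4$ tends to zero in time average.

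For Schr\"odinger operators on $\Z$, decay of $\|\psi_t\|_\infty$ is known, with rates, for sufficiently decaying potentials \cite{SK,EKT}, periodic potentials \cite{DFY}, and small analytic quasi-periodic potentials \cite{BZ}. The proofs estimate oscillatory integrals and require a detailed description of the generalized eigenfunctions. Ballistic transport without a time average has likewise been proved for periodic operators \cite{AK,DLY} and for classes of limit-periodic and quasi-periodic ones \cite{Fi,Zh,GK}. The relations between spectral type and these notions of transport are surveyed by Damanik, Malinovitch, and Young \cite{DMY}. Kerner, Post, Sabri, and T\"aufer \cite{KPST} answered an open question in this direction by constructing a periodic graph with purely absolutely continuous spectrum and ballistic transport, but with no dispersive estimate. Their graph has infinitely many edges at each vertex. To our knowledge the problem has remained open for operators of finite range, even for Schr\"odinger operators on $\Z$.

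As an example of what can go wrong, let $H$ be multiplication by $k$ on $L^2(-\pi,\pi)$, written in the Fourier basis. This matrix has entries of size $1/|x-y|$ off the diagonal, and the state $\psi=\delta_0$ evolves to
\begin{equation}\label{eqn:sinc}
\psi_t(x)=\frac{\sin\pi(x-t)}{\pi(x-t)}.
\end{equation}
Thus no argument that uses only the continuity of the spectral measure can prove \eqref{eqn:spread}.

We will show that this behavior requires absolutely continuous spectrum: \eqref{eqn:spread} holds for every singular continuous state, with no assumption on the operator. For absolutely continuous states the answer depends on the width of the band. On a tridiagonal matrix every such state spreads at a linear rate, so \eqref{eqn:spread} characterizes the continuous subspace of every Schr\"odinger operator on $\Z$ with bounded potential. On a five-diagonal matrix a solution can behave like \eqref{eqn:sinc}.

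We then give two applications. The first identifies the asymptotic velocity of absolutely continuous states for any Jacobi matrix with a density of states. The second concerns Gaussification of free fermions, where spreading of one-particle wave packets has been taken as a hypothesis \cite{GKFGE} or derived from translation invariance \cite{LR,GEF}.

\section{Set-up and main results}\label{sec:main}

\subsection{Set-up}
Let $H$ be a self-adjoint operator on a separable Hilbert space $\HH$. We write $\psi_t=e^{-itH}\psi$, and $\mu_\psi$ for the spectral measure of $\psi$. The absolutely continuous and singular continuous subspaces are $\HH_{\rm ac}$ and $\HH_{\rm sc}$, and $\HH_{\rm c}=\HH_{\rm ac}\oplus\HH_{\rm sc}$. For a measure $N$ on $\R$, we denote by $N'$ the density of its absolutely continuous part and by $N_{\rm s}$ its singular part.

A \emph{Jacobi matrix} is an operator on $\ell^2(\Z)$, or on $\ell^2(\N)$ with $\N=\{1,2,\ldots\}$ and $u(0)=0$, of the form
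\[
(Hu)(j)=a_ju(j+1)+a_{j-1}u(j-1)+b_ju(j),
\]
where $a_j>0$, $b_j\in\R$, and $\sup_j(a_j+a_j^{-1}+|b_j|)<\infty$. Schr\"odinger operators are the case $a_j=1$.

\subsection{Spreading theorems and overview}

Our main results treat the two parts of the continuous spectrum separately.

\begin{thm}[singular continuous spectrum]\label{thm:sc}
Let $H$ be any self-adjoint operator and let $\psi\in\HH_{\rm sc}$. Then
\[
\lim_{T\to\infty}\ \sup_{(e_x)}\ \frac1T\int_0^T\sup_x|\langle e_x,\psi_t\rangle|^2\,dt=0,
\]
where the first supremum is over all orthonormal families $(e_x)$ in $\HH$.
\end{thm}

\begin{thm}[absolutely continuous spectrum]\label{thm:ac}
Let $H$ be a Jacobi matrix and let $\psi\in\HH_{\rm ac}$. Then
\begin{equation}\label{eqn:linear}
\lim_{\eps\to0}\ \limsup_{|t|\to\infty}\ \sup_x\sum_{j:\,|j-x|\le\eps|t|}|\psi_t(j)|^2=0.
\end{equation}
In particular, $\|\psi_t\|_\infty\to0$ as $|t|\to\infty$.
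\end{thm}

\begin{rmk}
\begin{enumerate}[(i)]
\item The time average in Theorem~\ref{thm:sc} is needed. If $\mu_\psi$ is the middle-thirds Cantor measure, then $\psi_t$ does not tend weakly to zero, so its largest coordinate in an orthonormal basis does not tend to zero.
\item The scale $|t|$ in \eqref{eqn:linear} is optimal, since the speed of propagation is finite; see \eqref{eqn:speed}. Taking $x=0$ gives a ballistic lower bound at all large times, where \cite{Gu,Co,La} give one in time average.
\item Neither theorem gives a rate of convergence. We also do not decide whether absolutely continuous states of $-\Delta+V$ on $\Z^d$ satisfy \eqref{eqn:spread} when $d\ge2$.
\end{enumerate}
\end{rmk}

To prove Theorem~\ref{thm:sc}, we turn a wave packet that does not spread into an invariant measure, possibly infinite, for the flow $e^{-itH}$ on the unit ball. Recurrence of this flow would produce an eigenvalue, and transience would produce absolutely continuous spectrum. To prove Theorem~\ref{thm:ac}, we show that the part of $\psi$ at energy $E$ reaches site $n$ at time about $\pi nN'(E)$, where $N$ is a subsequential density of states. A uniqueness theorem for analytic functions then prevents a set of energies of positive measure from arriving together.

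If $\psi$ has a nonzero inner product with an eigenvector $\phi$, then approximating $\phi$ by a finitely supported vector shows $\inf_t\|\psi_t\|_\infty>0$. The two theorems therefore give the following.

\begin{cor}[RAGE theorem in the supremum norm]\label{cor:rage}
For a Jacobi matrix, \eqref{eqn:spread} holds if and only if $\psi\in\HH_{\rm c}$.
\end{cor}

\subsection{Application to ballistic transport}
Say that a Jacobi matrix on $\Z$ has \emph{density of states} $N$ if the normalized eigenvalue counting measures of its restrictions to $[1,n]$ and to $[-n,0]$ both converge weakly to $N$. This holds almost surely in every ergodic family.

\begin{thm}[limit law of the velocity]\label{thm:velocity}
Let $H$ have density of states $N$, and let $\psi\in\HH_{\rm ac}$ be a unit vector. Then $N'>0$ holds $\mu_\psi$-almost everywhere, and for every bounded continuous function $\theta$,
\[
\lim_{t\to\infty}\sum_{j\in\Z}\theta\Big(\frac{|j|}{t}\Big)|\psi_t(j)|^2=\int\theta\Big(\frac1{\pi N'(E)}\Big)\,d\mu_\psi(E).
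\]
\end{thm}

The speed $1/(\pi N')$ is the usual group velocity in the periodic case, and it appears for quasi-periodic operators in work of Kachkovskiy \cite{Ka}. Here no reducibility or regularity of the coefficients is assumed.

\subsection{Application to Gaussification of free fermions}
Let $X$ be countable and let $\omega$ be an even state on the CAR algebra over $\ell^2(X)$. Write $a^\#$ for a creation or annihilation operator, and $\omega^T$ for the truncated correlation functions. We call $\omega$ \emph{clustering} if for each $k$ there is $C_k$ such that
\begin{equation}\label{eqn:cluster}
\sum_{x_1,\ldots,x_k:\ x_i=x}\big|\omega^T(a^\#_{x_1},\ldots,a^\#_{x_k})\big|\le C_k\qquad\text{for all }x\in X,\ 1\le i\le k.
\end{equation}
For example, any product of even states on blocks of bounded size is clustering. Let $\omega_t$ be the state obtained from $\omega$ by the substitution $a^\#(f)\mapsto a^\#(e^{itH}f)$. Let $\omega_t^G$ be the quasi-free state with the same two-point functions as $\omega_t$.

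\begin{thm}[Gaussification]\label{thm:gauss}
Suppose that $H$ is either a self-adjoint operator on $\ell^2(X)$ with purely singular continuous spectrum, or a Jacobi matrix with no eigenvalues. Then for every clustering state $\omega$ and every observable $A$,
\[
\lim_{T\to\infty}\frac1T\int_0^T|\omega_t(A)-\omega_t^G(A)|\,dt=0.
\]
If $H$ is a Jacobi matrix with purely absolutely continuous spectrum, then $\omega_t(A)-\omega^G_t(A)\to0$.
\end{thm}

This applies for instance to the Fibonacci Hamiltonian, whose spectrum is purely singular continuous \cite{Su}.

\subsection{Five-diagonal matrices}
Theorem~\ref{thm:ac} and Corollary~\ref{cor:rage} fail as soon as hopping to second neighbors is allowed.

\begin{thm}[a wave packet that does not spread]\label{thm:five}
There is a bounded Hermitian matrix $H$ on $\ell^2(\Z)$, with $H_{jk}=0$ for $|j-k|>2$ and with purely absolutely continuous spectrum, that has the following property. For some $\psi\ne0$ and constants $v,C>0$,
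\begin{equation}\label{eqn:soliton}
|\psi_t(j)|\le\frac{C}{1+|j-vt|}\qquad\text{for all }j\in\Z,\ t\in\R.
\end{equation}
In particular $\inf_t\|\psi_t\|_\infty>0$. The diagonals of $H$ are quasi-periodic sequences.
\end{thm}

\subsection{Outline}
Section~\ref{sec:green} collects three lemmas on half-line Jacobi matrices. Theorem~\ref{thm:sc} is proved in Section~\ref{sec:sc}, which can be read on its own, and Theorem~\ref{thm:ac} is proved in Section~\ref{sec:ac}. The two applications are derived in Section~\ref{sec:apps}. Section~\ref{sec:five} constructs the five-diagonal example.

\section{Properties of the Green function and Lyapunov exponent}\label{sec:green}

Throughout this section $H$ is a Jacobi matrix on $\ell^2(\N)$, and $z=E+i\eta$ lies in the upper half-plane $\C_+$. Let $\mu$ be the spectral measure of the cyclic vector $\delta_1$, and let $w=\mu'$. Define real polynomials $p_j$ by $\delta_j=p_j(H)\delta_1$, and set
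\[
G(j,k;z)=\langle\delta_j,(H-z)^{-1}\delta_k\rangle,\qquad dN_n=\frac1n\sum_{j=1}^np_j^2\,d\mu.
\]
Each $N_n$ is a probability measure on the spectrum of $H$. If $H_n$ is the restriction of $H$ to $[1,n]$, then $\operatorname{tr}H_n^k=\sum_{j\le n}(H^k)_{jj}+O_k(1)$. Hence $N_n$ and the normalized eigenvalue counting measure of $H_n$ have the same weak limits, as in \cite{Si}.

Call a sequence of integers $n\to\infty$ \emph{admissible} if along it $N_n$ converges weakly to some $N$, and $\frac1n\sum_{j\le n}\log a_j$ converges to some $A$. Every sequence tending to infinity has an admissible subsequence. For an admissible sequence, define
\[
L(z)=\int\log|z-x|\,dN(x)-A.
\]

\begin{lem}[Thouless formula]\label{lem:thouless}
Along an admissible sequence, $-\frac1n\log|G(n,1;z)|\to L(z)$ locally uniformly in $\C_+$. Moreover $L>0$ on $\C_+$ and $L\ge0$ on $\R$.
\end{lem}
\begin{proof}
The difference equation gives $G(j,n;z)=p_j(z)G(1,n;z)$ for $j\le n$. Since $G$ is symmetric,
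\begin{equation}\label{eqn:Gp}
G(n,1;z)=\frac{G(n,n;z)}{p_n(z)},\qquad p_n(z)=\frac{\det(z-H_{n-1})}{a_1\cdots a_{n-1}}.
\end{equation}
The convergence follows because $\eta(|z|+\|H\|)^{-2}\le|G(n,n;z)|\le\eta^{-1}$. Also $|G(n,1;z)|\le\eta^{-1}$, so $L\ge0$ on $\C_+$. There $L$ is harmonic and nonconstant, hence positive. Finally $L(E+i\eta)\downarrow L(E)$ as $\eta\downarrow0$, by monotone convergence.
\end{proof}

A nonnegative harmonic function $h$ on $\C_+$ has the representation $h(E+i\eta)/\eta=c+\int|x-z|^{-2}d\sigma(x)$, with $c\ge0$ and $\sigma$ a positive measure. Therefore
\begin{equation}\label{eqn:mono}
\frac{h(E+i\eta)}{\eta}\ge\frac{h(E+i\eta_0)}{\eta_0}\qquad\text{for }0<\eta\le\eta_0.
\end{equation}
In particular the monotone limit
\[
\kappa(E):=\lim_{\eta\downarrow0}\frac{L(E+i\eta)}{\eta}\in(0,\infty]
\]
exists for every $E$. It will turn out to be the time needed per site to travel at energy $E$. The vanishing of $\Re S$ in the next proof is known from work of Poltoratski and Remling \cite{PR}; we include the short argument.

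\begin{lem}[level sets of $\kappa$]\label{lem:level}
For Lebesgue almost every $E$, we have $\kappa(E)=\pi N'(E)$ if $L(E)=0$, and $\kappa(E)=\infty$ otherwise. For every $\tau<\infty$, the set $\{\kappa=\tau\}$ has Lebesgue measure zero.
\end{lem}
\begin{proof}
Let $S(z)=\int(x-z)^{-1}dN(x)$, so that $\partial_EL=-\Re S$ and $\partial_\eta L=\Im S$. By Fatou's theorem, $S$ has a finite nontangential limit $S(E)$ for almost every $E$, and $\Im S(E)=\pi N'(E)$. The first statement follows from
\begin{equation}\label{eqn:vertical}
L(E+i\eta)=L(E)+\int_0^\eta\Im S(E+iy)\,dy.
\end{equation}

Suppose $\{\kappa=\tau\}$ has positive measure. By Egorov's theorem it contains a set $Z$ of positive measure on which $L(E)=0$, $\Im S(E)=\tau$, and $S(E+\zeta)\to S(E)$ uniformly as $\zeta\to0$ with $|\Re\zeta|\le\Im\zeta$. Let $E$ be a non-isolated point of $Z$, let $E'\to E$ in $Z$, and put $\eta=|E'-E|$. By \eqref{eqn:vertical}, both $L(E+i\eta)$ and $L(E'+i\eta)$ equal $\eta(\tau+o(1))$. The horizontal segment between these two points lies in the cone at $E$, so
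\[
o(\eta)=L(E'+i\eta)-L(E+i\eta)=-(\Re S(E)+o(1))(E'-E).
\]
Thus $S(E)=i\tau$ on a set of positive measure. A bounded analytic function on $\C_+$ is determined by its boundary values on such a set. Applying this to $1/(S+i)$ shows that $S$ is constant, which contradicts $S(z)\sim-1/z$ at infinity.
\end{proof}

Lemma~\ref{lem:thouless} gives information only at fixed $\eta$, while the dynamics up to times of order $n$ involves $\eta$ of order $1/n$. We pass between the two scales with \eqref{eqn:mono}, after making the Green function bounded by a factor close to one.

\begin{lem}[decay in shrinking windows]\label{lem:F}
For $M\ge1$ and $n\ge2$, there is an analytic function $F_n$ on $\C_+$ such that
\begin{enumerate}[(a)]
\item $|F_n|\le1$, and $\int_\R|1-F_n(E+i\eta)|^2\,dE\le4\pi/M$ for all $\eta>0$;
\item $|F_n(E+i\eta)G(n,1;E+i\eta)|\le M|G(n,1;E+i\eta_0)|^{\eta/\eta_0}$ for $0<\eta\le\eta_0$.
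\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathbf G(z)$ be the $2\times2$ matrix $(G(j,k;z))_{j,k\in\{1,n\}}$. The Hermitian part of $1-i\mathbf G/M$ is $1+\Im\mathbf G/M\ge1$, so $(1-i\mathbf G/M)^{-1}$ is a contraction. Let $F_n$ be the determinant of this contraction. Its off-diagonal entry is $iF_nG(n,1)/M$, so
\[
|F_n|\le1,\qquad|F_nG(n,1)|\le M.
\]
The function $i(1-F_n)$ has nonnegative imaginary part and equals $-2/(Mz)+O(z^{-2})$ at infinity. It is therefore the Stieltjes transform of a positive measure of mass $2/M$, and $\int\Re(1-F_n)\,dE=2\pi/M$. Since $|1-F_n|^2\le2\Re(1-F_n)$, this proves (a).

By \eqref{eqn:Gp}, $F_nG(n,1)$ has no zeros in $\C_+$. So $h=-\log|F_nG(n,1)/M|$ is nonnegative and harmonic, and $h\ge-\log|G(n,1)|$. Part (b) now follows from \eqref{eqn:mono}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sc} for singular continuous spectrum}\label{sec:sc}

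Assume $\|\psi\|=1$. Let $\mathcal K$ be the cyclic subspace generated by $\psi$, and let $U_t=e^{-itH}|_{\mathcal K}$. Every vector in $\mathcal K$ has singular continuous spectral measure.

Suppose the theorem fails. Then there are $\eps>0$, times $T_k\to\infty$, and orthonormal families $(e^k_x)_x$, such that $\sup_x|\langle e_x^k,\psi_t\rangle|>2\eps$ on a subset of $[0,T_k]$ of measure at least $\eps T_k$.

\subsection{An invariant measure}
Let $\Omega=\{f\in\mathcal K:0<\|f\|\le1\}$ with the weak topology. This space is locally compact and second countable, and its Borel sets are the same as those of the norm topology. Let $f_x^k$ be the projection of $e_x^k$ onto $\mathcal K$, omitting those that vanish, and define a measure on $\Omega$ by
\[
\int\varphi\,d\nu_k=\frac1{T_k}\int_0^{T_k}\sum_x\varphi(U_{-t}f_x^k)\,dt.
\]
Bessel's inequality gives $\sum_x|\langle U_{-t}f^k_x,g\rangle|^2\le\|g\|^2$ for all $g\in\mathcal K$. A compact subset of $\Omega$ is covered by finitely many sets of the form $\{f:|\langle f,g\rangle|>1\}$. So for $\varphi\in C_c(\Omega)$, the sum over $x$ is bounded uniformly in $k$ and $t$.

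It follows that a subsequence of $(\nu_k)$ converges vaguely to a Radon measure $\nu$. Replacing $\varphi$ by $\varphi\circ U_s$ changes $\int\varphi\,d\nu_k$ by $O(|s|/T_k)$, so $\nu$ is invariant under every $U_s$. By lower semicontinuity,
\begin{equation}\label{eqn:bessel}
\int|\langle f,\psi\rangle|^2\,d\nu(f)\le1.
\end{equation}

The compact set $\{|\langle f,\psi\rangle|\ge2\eps\}$ has $\nu_k$-measure at least $\eps$, and hence $\nu$-measure at least $\eps$. Write $B(g,r)$ for the intersection of $\Omega$ with the open \emph{norm} ball of radius $r$ about $g$. Since $\mathcal K$ is separable, there is $f_0\in\Omega$ with
\[
|\langle f_0,\psi\rangle|\ge2\eps\qquad\text{and}\qquad\nu(B(f_0,r))>0\quad\text{for all }r>0.
\]
Let $d(t)=\|U_tf_0-f_0\|$. This function is even and subadditive.

\subsection{Excluding recurrence}
Suppose first that $\liminf_{t\to\infty}d(t)=0$. We adapt the proof of Weil's lemma \cite{We}, by which a one-parameter subgroup of a locally compact group is either a closed copy of $\R$ or relatively compact.

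Let $\mathcal R=\{t:d(t)<\eps\}$. For $t\in\mathcal R$, the balls $B(U_tf_0,\eps/4)$ all have the same positive measure. They lie in $\{|\langle f,\psi\rangle|\ge3\eps/4\}$, which has finite measure by \eqref{eqn:bessel}. Therefore a maximal $\eps/2$-separated subset of $\{U_tf_0:t\in\mathcal R\}$ is finite. That is, there are $t_1,\ldots,t_m$ such that every $t\in\mathcal R$ satisfies $d(t-t_i)<\eps/2$ for some $i$.

Choose $s$ with $d(s)<\eps/2$ and $s+t_i\ge1$ for all $i$. Then for each $t\in\mathcal R$ there is $i$ with $t-(s+t_i)\in\mathcal R$. Starting from $0$, we obtain an infinite decreasing sequence in $\mathcal R$ with gaps between $1$ and $\max_i(s+t_i)$. Since $\|f_0\|\ge2\eps$, at each of these times
\[
|\langle f_0,U_tf_0\rangle|\ge\|f_0\|^2-\eps\|f_0\|\ge\tfrac12\|f_0\|^2.
\]
By uniform continuity, the mean of $|\langle f_0,U_tf_0\rangle|^2$ over $[-T,0]$ does not tend to zero. Wiener's theorem then shows that $\mu_{f_0}$ has an atom, a contradiction.

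\subsection{Excluding transience}
We now know that there are $\delta\in(0,\eps)$ and $\ell>0$ with $d(t)\ge2\delta$ for $|t|\ge\ell$. Let $D=B(f_0,\delta)$. If $f$ and $U_tf$ both lie in $D$, then $d(t)<2\delta$. So every orbit spends total time at most $2\ell$ in $D$. By invariance, Tonelli's theorem, and \eqref{eqn:bessel},
\[
\int_D\int_\R|\langle U_tf,\psi\rangle|^2\,dt\,d\nu(f)=\int|\langle f,\psi\rangle|^2\int_\R\mathbf 1_D(U_{-t}f)\,dt\,d\nu(f)\le2\ell.
\]
As $\nu(D)>0$, there is $f\in D$ for which $t\mapsto\langle U_tf,\psi\rangle$ is square integrable. This function is the Fourier transform of a complex measure that is absolutely continuous with respect to $\mu_\psi$, and hence singular. By Plancherel's theorem the same measure has an $L^2$ density, so it vanishes. This contradicts $|\langle f,\psi\rangle|\ge\eps$. \qed

\section{Proof of Theorem~\ref{thm:ac} for absolutely continuous spectrum}\label{sec:ac}

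Since $H$ is real, complex conjugation reduces the theorem to $t\to+\infty$. On $\Z$, removing the bond between $0$ and $1$ is a rank two perturbation that leaves a direct sum $H_-\oplus H_+$ of half-line matrices. By the Kato--Rosenblum theorem \cite[\S XI.3]{RS}, the wave operators of a trace class perturbation exist and are complete. So for $\psi\in\HH_{\rm ac}(H)$ there are $\phi_\pm\in\HH_{\rm ac}(H_\pm)$ with
\begin{equation}\label{eqn:KR}
\big\|\psi_t-e^{-itH_-}\phi_-\oplus e^{-itH_+}\phi_+\big\|\to0\quad\text{as }t\to\infty,\qquad\mu_\psi=\mu_{\phi_-}+\mu_{\phi_+}.
\end{equation}
We may therefore work on $\N$, with the notation of Section~\ref{sec:green}. Let $\chi_n$ be the projection onto the sites $[1,n]$, and let $\chi_n^\perp=1-\chi_n$. The main step is the following.

\begin{prop}[time of flight]\label{prop:flight}
Fix an admissible sequence and let $\psi\in\HH_{\rm ac}$. Then $\kappa=\pi N'$ holds $\mu_\psi$-almost everywhere, and along the sequence
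\[
\int_0^T\Big|\|\chi_n\psi_{\tau n}\|^2-\mu_\psi\{\kappa>\tau\}\Big|\,d\tau\to0\qquad\text{for every }T<\infty.
\]
\end{prop}

We first show that the particle cannot pass site $n$ before time $\kappa n$. We then compute the total time it spends in $[1,n]$, and find that no time is left for it to linger or to return.

\subsection{No early arrival}

\begin{lem}\label{lem:early}
Let $\tau_0>0$, and let $\psi\in\HH_{\rm ac}$ have spectral measure carried by $\{\kappa>\tau_0\}$. Then along the admissible sequence,
\[
\frac1n\int_0^{\tau_0n}\|\chi_n^\perp\psi_t\|^2\,dt\to0.
\]
\end{lem}
\begin{proof}
By approximation and scaling, we may assume $\psi=g(H)\delta_1$, where $|g|\le1$ and $g$ vanishes outside a compact set $K$ such that
\[
\mu_{\rm s}(K)=0,\qquad w\le w_0\text{ on }K,\qquad L(E+i\eta_0)>\tau_1\eta_0\text{ for }E\in K.
\]
Here $w_0$, $\eta_0>0$, and $\tau_1>\tau_0$ are constants. Fix $M\ge1$, $s\ge1$, and $\delta>0$. By the theorems of Lusin and Fej\'er, there is a trigonometric polynomial $q(z)=\sum_kc_ke^{i\alpha_kz}$ with $|q|\le1$ on $\R$ and $\|q-g\|_{L^2(\mu)}\le\delta$.

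Write $R(z)=(H-z)^{-1}\delta_1$ and $m(z)=G(1,1;z)$. Let $H^{(n)}$ be the restriction of $H$ to $[n+1,\infty)$, and let $m_n(z)=\langle\delta_{n+1},(H^{(n)}-z)^{-1}\delta_{n+1}\rangle$. Since $\chi_n^\perp R=-a_nG(n,1)(H^{(n)}-z)^{-1}\delta_{n+1}$, we have
\begin{equation}\label{eqn:ward}
\eta\|R\|^2=\Im m,\qquad\eta\|\chi_n^\perp R\|^2=a_n^2|G(n,1)|^2\Im m_n,\qquad\int_\R\Im m_n\,dE=\pi.
\end{equation}
As $\eta\to0$, we also have $q(E+i\eta)\to q(E)$ uniformly, and
\begin{equation}\label{eqn:poisson}
\Im m(\cdot+i\eta)\to\pi w\ \text{ in }L^1(K),\qquad\int_{K^c}|q|^2\Im m\,dE\to\pi\int_{K^c}|q|^2\,d\mu\le\pi\delta^2.
\end{equation}
For the first limit, $\mu_{\rm s}$ does not contribute because $\mu_{\rm s}(K)=0$ and the Poisson integral of $\mathbf1_K$ tends to zero off $K$. The second follows from the first and the weak convergence of $\Im m\,dE$ to $\pi\mu$.

Take $F_n$ from Lemma~\ref{lem:F}. The function $F_nR$ belongs to the Hardy space of every half-plane $\Im z>\eta>0$, and multiplication by $q$ corresponds to a finite combination of time shifts. By the Paley--Wiener theorem there are $\ell^2(\N)$-valued functions $Y$ and $Y^0$ with
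\[
qF_nR=i\int_\R e^{izt}Y(t)\,dt,\qquad qR=i\int_\R e^{izt}Y^0(t)\,dt.
\]
For $t>\max_k\alpha_k$ we have $Y^0(t)=e^{-itH}q(H)\delta_1$, so $\|Y^0(t)-\psi_t\|\le\delta$. It remains to compare $Y$ with $Y^0$ and to bound $\chi_n^\perp Y$. We do this with Plancherel's theorem at two different heights.

At height $\eta=1/n$, equations \eqref{eqn:ward}, \eqref{eqn:poisson} and Lemma~\ref{lem:F}(a) give
\begin{align*}
\frac1n\int_0^{\tau_0n}\|Y-Y^0\|^2\,dt&\le\frac{e^{2\tau_0}}{2\pi}\int_\R|q|^2|1-F_n|^2\Im m\,dE\\
&\le e^{2\tau_0}\Big(\frac{2\pi w_0}{M}+2\delta^2\Big)+o(1).
\end{align*}
At height $\eta=s/n$, Lemmas~\ref{lem:thouless} and \ref{lem:F}(b) give $|F_nG(n,1)|\le Me^{-s\tau_1}$ for $E\in K$ and large $n$. Therefore
\begin{align*}
\frac1n\int_0^{\tau_0n}\|\chi_n^\perp Y\|^2\,dt&\le\frac{e^{2s\tau_0}}{2\pi s}\Big(a_n^2M^2e^{-2s\tau_1}\int_K|q|^2\Im m_n\,dE+\int_{K^c}|q|^2\Im m\,dE\Big)\\
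&\le\frac{e^{2s\tau_0}}{2s}\big(\|H\|^2M^2e^{-2s\tau_1}+\delta^2\big)+o(1).
\end{align*}
Let $n\to\infty$, then $\delta\to0$, then $s\to\infty$, and finally $M\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flight}}
For $\tau\in\R$, put $f_n(\tau)=\|\chi_n\psi_{\tau n}\|^2$ and $f(\tau)=\mu_\psi\{\kappa>|\tau|\}$. By Lemma~\ref{lem:level}, $f$ is continuous.

Given $\tau_0>0$, let $\phi=\mathbf1_{\{\kappa>\tau_0\}}(H)\psi$. Then with $t=\tau n$,
\[
f(\tau_0)=\langle\phi_t,\psi_t\rangle\le f(\tau_0)^{1/2}f_n(\tau)^{1/2}+\|\chi_n^\perp\phi_t\|\,\|\psi\|.
\]
Lemma~\ref{lem:early} applied to $\phi$ shows that $(f(\tau_0)-f_n)^+\to0$ in measure on $[0,\tau_0]$. We let $\tau_0$ run over a fine partition of $[0,T]$, and use complex conjugation for negative times. This yields
\begin{equation}\label{eqn:lower}
\int_{-T}^T(f-f_n)^+\,d\tau\to0\qquad\text{for every }T.
\end{equation}

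It is enough to prove the proposition for a dense set of $\psi$. By Lusin's theorem we may take $\psi=g(H)\delta_1$, where $g$ vanishes outside a compact set $K$ with $\mu_{\rm s}(K)=N_{\rm s}(K)=0$, and where the density $\varphi=|g|^2w$ of $\mu_\psi$ is continuous on $K$. Then $\varphi$ is bounded and upper semicontinuous on $\R$. Since $\psi_t(j)=\int e^{-itE}gp_jw\,dE$, Plancherel's theorem gives
\[
\int_\R f_n\,d\tau=\frac{2\pi}n\sum_{j\le n}\int\varphi\,p_j^2\,w\,dE\le2\pi\int\varphi\,dN_n.
\]
Combining this with \eqref{eqn:lower} and $N_n\to N$,
\[
2\int\varphi\,\kappa\,dE=\int_\R f\,d\tau\le\liminf\int_\R f_n\,d\tau\le\limsup\int_\R f_n\,d\tau\le2\pi\int\varphi\,N'\,dE<\infty.
\]
On the other hand $\kappa\ge\pi N'$ almost everywhere, by Lemma~\ref{lem:level}. Hence $\kappa=\pi N'$ holds $\mu_\psi$-almost everywhere, and $\int f_n\to\int f<\infty$. Since $|f_n-f|=f_n-f+2(f-f_n)^+$ and $(f-f_n)^+\le f$, it follows from \eqref{eqn:lower} that $f_n\to f$ in $L^1(\R)$. \qed

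\subsection{Removing the time average}
Let $\|\psi\|=1$ and let $Q$ be the position operator. For a bounded Lipschitz function $\theta$, the commutator $[H,\theta(Q)]$ has norm at most $2\|H\|\operatorname{Lip}(\theta)$, so
\begin{equation}\label{eqn:speed}
\Big|\frac{d}{dt}\langle\psi_t,\theta(Q)\psi_t\rangle\Big|\le2\|H\|\operatorname{Lip}(\theta).
\end{equation}
Let $\lambda_t=\sum_j|\psi_t(j)|^2\delta_{j/t}$. Taking $\theta(x)=\min(1,x/(Ct))$ on $[0,\infty)$ shows $\lambda_t([C,\infty))\le2\|H\|/C+o(1)$, so the measures $\lambda_t$ are tight as $t\to\infty$. If \eqref{eqn:linear} fails, there is therefore a sequence $t\to\infty$ along which $\lambda_t$ converges weakly to a measure with an atom, say of mass $\delta>0$ at $v_0\ge0$.

Pass to a subsequence such that $n=\lfloor vt\rfloor$ is admissible for each positive $v$ of the form $v_0$ or $v_0\pm1/k$. Let $N^v$ be the corresponding limit measure and put $T_v=\pi v(N^v)'$. For $v\le0$ put $T_v=0$ and $\chi_{\lfloor vt\rfloor}=0$. The measure $vN^v$ is the limit of $t^{-1}\sum_{j\le vt}p_j^2\,d\mu$, so it increases with $v$ and has mass $v$. Thus
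\begin{equation}\label{eqn:Tv}
T_v\le T_{v'}\ \text{ a.e.},\qquad\int(T_{v'}-T_v)\,dE\le\pi(v'-v)\qquad\text{for }v<v'.
\end{equation}
By Proposition~\ref{prop:flight},
\begin{equation}\label{eqn:flight}
\|\chi_{\lfloor vt\rfloor}\psi_{ut}\|^2\to\mu_\psi\{T_v>u\}\qquad\text{in }L^1_{\rm loc}((0,\infty),du).
\end{equation}

Fix $\beta=1/k$ and let $\theta(x)=(1-|x-v_0t|/(\beta t))^+$. Then $\langle\psi_t,\theta(Q)\psi_t\rangle\ge\delta-o(1)$. By \eqref{eqn:speed}, uniformly for $|u-1|\le\beta\delta/(4\|H\|)$,
\[
\|\chi_{\lfloor(v_0+\beta)t\rfloor}\psi_{ut}\|^2-\|\chi_{\lfloor(v_0-\beta)t\rfloor}\psi_{ut}\|^2\ge\langle\psi_{ut},\theta(Q)\psi_{ut}\rangle\ge\frac\delta2-o(1).
\]
So by \eqref{eqn:flight} there is $u_\beta>0$ in this range with
\[
\mu_\psi\{T_{v_0-\beta}\le u_\beta<T_{v_0+\beta}\}\ge\delta/2.
\]
On this set $|T_{v_0}-u_\beta|\le T_{v_0+\beta}-T_{v_0-\beta}$. As $\beta\to0$, the right side tends to zero in $\mu_\psi$-measure, by \eqref{eqn:Tv} and the absolute continuity of $\mu_\psi$. Since $u_\beta\to1$, we conclude that $\mu_\psi\{T_{v_0}=1\}\ge\delta/2$.

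This is impossible if $v_0=0$, because $T_0=0$. If $v_0>0$, then $T_{v_0}=v_0\kappa$ holds $\mu_\psi$-almost everywhere, where $\kappa$ is associated with the sequence $\lfloor v_0t\rfloor$. This contradicts Lemma~\ref{lem:level}. \qed

\section{Ballistic transport and Gaussification}\label{sec:apps}

\subsection{Proof of Theorem~\ref{thm:velocity}}
By \eqref{eqn:KR} it suffices to treat a half-line matrix with $N_n\to N$. Every sequence $t\to\infty$ has a subsequence along which $\lfloor vt\rfloor$ is admissible for all rational $v>0$. Then $\pi N'=\kappa>0$ holds $\mu_\psi$-almost everywhere, and \eqref{eqn:flight} holds with $T_v=\pi vN'$. By Lemma~\ref{lem:level}, the right side of \eqref{eqn:flight} is the distribution function at $v$ of $u/(\pi N')$ under $\mu_\psi$.

Let $\theta$ be Lipschitz with compact support. Approximating it uniformly by step functions with rational jump points, we get
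\[
\langle\psi_{ut},\theta(Q/t)\psi_{ut}\rangle\to\int\theta\Big(\frac u{\pi N'}\Big)\,d\mu_\psi\qquad\text{in }L^1_{\rm loc}(du).
\]
The left side is Lipschitz in $u$, uniformly in $t$, by \eqref{eqn:speed}, and the right side is continuous in $u$. So the convergence holds at $u=1$. Since the limit is a probability measure, it extends to all bounded continuous $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}
Once spreading is known, the argument is the usual one for truncated correlations, as in \cite{LR,GKFGE}. By \eqref{eqn:cluster} and H\"older's inequality, for $k\ge3$ and unit vectors $f_i\in\ell^2(X)$,
\[
|\omega_t^T(a^\#(f_1),\ldots,a^\#(f_k))|\le C_k\prod_{i=1}^k\|e^{itH}f_i\|_k\le C_k\prod_{i=1}^k\|e^{itH}f_i\|_\infty^{1-2/k}.
\]
This tends to zero in time average, by Theorem~\ref{thm:sc} applied to $-H$ and by Theorem~\ref{thm:ac}. In the purely absolutely continuous Jacobi case it tends to zero as $t\to\infty$.

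For a monomial $A$, the difference $\omega_t(A)-\omega^G_t(A)$ is a finite signed sum of products of bounded truncated functions, and each product has a factor of order at least three. This proves the claim for polynomials $A$, which are dense in the CAR algebra. \qed

\section{A wave packet that fails to spread}\label{sec:five}

We prove Theorem~\ref{thm:five} with a chain of reflectionless resonators. Such all-pass filters are a standard device for approximate dispersion compensation in optics; see for example \cite{ML}. We choose their parameters so that the mean delay is exactly constant on an interval of energies, and we order them so that the accumulated error stays bounded.

\subsection{The matrix}
Given complex numbers $\alpha_n$ with $|\alpha_n|<1$, let $\rho_n=(1-|\alpha_n|^2)^{1/2}$ and define a unitary matrix $W$ on $\ell^2(\Z)$ by
\[
W\delta_{2n}=\rho_n\delta_{2n+1}-\bar\alpha_n\delta_{2n+2},\qquad W\delta_{2n+1}=\alpha_n\delta_{2n+1}+\rho_n\delta_{2n+2}.
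\]
Then $H=i(W-W^*)$ is Hermitian and five-diagonal. Since $W$ is triangular, $\langle\delta_{2n},W^k\delta_{2n}\rangle=0$ for $k\ge1$. So the spectral measure of $\delta_{2n}$ for $W$ is Lebesgue measure on the circle. Also $\rho_n\delta_{2n+1}=W\delta_{2n}+\bar\alpha_n\delta_{2n+2}$. It follows that $W$, and hence $H$, has purely absolutely continuous spectrum.

For $z=e^{i\theta}$, the equation $W\Psi=z\Psi$ is solved by the sequence $\Psi_\theta$ with $\Psi_\theta(0)=1$ and
\begin{equation}\label{eqn:Psi}
\Psi_\theta(2n+1)=\frac{\rho_n}{z-\alpha_n}\Psi_\theta(2n),\qquad\Psi_\theta(2n+2)=\frac{1-\bar\alpha_nz}{z(z-\alpha_n)}\Psi_\theta(2n).
\end{equation}
Thus $H\Psi_\theta=-2\sin\theta\,\Psi_\theta$, and $\Psi_\theta(2n)=e^{-i\Phi_n(\theta)}$, where $\Phi_0=0$ and
\begin{equation}\label{eqn:delay}
\Phi_{n+1}'(\theta)-\Phi_n'(\theta)=1+P_{\alpha_n}(\theta),\qquad P_\alpha(\theta)=\frac{1-|\alpha|^2}{|e^{i\theta}-\alpha|^2}.
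\end{equation}

\subsection{Choosing the mean delay}
Let $r=1/10$ and $c=(1+r^2)(\pi/4+\arctan r)/r$, so that $c>2$. For $s\in[-1,1]$, set
\[
\zeta(s)=r\big(s+i\sqrt{1-s^2}\big),\qquad\alpha(s)=\frac{1+i\zeta(s)}{1-i\zeta(s)}.
\]
Then $|\alpha(s)|<1$ for $|s|<1$. We claim there is a smooth positive probability density $\varrho$ on $[-1,1]$ with
\begin{equation}\label{eqn:mean}
\int_{-1}^1\big(1+P_{\alpha(s)}(\theta)\big)\varrho(s)\,ds=c\cos\theta\qquad\text{whenever }|\tan(\theta/2)|<r.
\end{equation}

Put $y=\tan(\theta/2)$, so that $e^{i\theta}=(1+iy)/(1-iy)$. Let $U_j$ be the Chebyshev polynomials of the second kind. By conformal invariance of the Poisson kernel and the generating function of the $U_j$,
\begin{equation}\label{eqn:kernel}
P_{\alpha(s)}(\theta)\frac{d\theta}{dy}=\frac{2r\sqrt{1-s^2}}{y^2-2rsy+r^2}=\frac2r\sqrt{1-s^2}\sum_{j\ge0}U_j(s)\Big(\frac yr\Big)^j.
\end{equation}
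On the other hand,
\[
(c\cos\theta-1)\frac{d\theta}{dy}=\sum_{k\ge0}d_ky^{2k},\qquad d_k=(-1)^k\big(2c(2k+1)-2\big).
\]
Define
\[
\varrho(s)=\frac r\pi\sum_{k\ge0}d_kr^{2k}U_{2k}(s).
\]
This series converges in a complex neighborhood of $[-1,1]$. It is positive on $[-1,1]$, because $d_0>c$, $|U_{2k}|\le2k+1$, and $2c\sum_{k\ge1}(2k+1)^2r^{2k}<c/5$. Since $\int_{-1}^1U_{2k}=2/(2k+1)$, its total mass is
\[
\frac4\pi\Big(\frac{cr}{1+r^2}-\arctan r\Big)=1.
\]
Now \eqref{eqn:mean} follows from \eqref{eqn:kernel} and the relations $\int_{-1}^1U_jU_k\sqrt{1-s^2}\,ds=\frac\pi2\delta_{jk}$.

\subsection{Ordering the resonators}
Let $\sigma:[0,1]\to[-1,1]$ be the inverse of the distribution function of $\varrho$. Write $\|x\|$ for the distance from $x$ to $\Z$, let $\gamma$ be the golden ratio, and take
\[
\alpha_n=\alpha\big(\sigma(2\|n\gamma+\tfrac14\|)\big).
\]
Then $|\alpha_n|<1$ for all $n$, and $\alpha_n$ is a continuous function of $n\gamma\bmod1$.

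Fix $\theta_0=2\arctan(r/2)$. For $|\theta|\le\theta_0$, consider the continuous function
\[
h_\theta(x)=1+P_{\alpha(\sigma(2\|x\|))}(\theta)
\]
on $\R/\Z$. By \eqref{eqn:mean} its mean is $c\cos\theta$. If $\Delta$ is the distance from $x$ to $\frac12\Z$, then \eqref{eqn:kernel} gives $|h_\theta'|\le C\Delta^{-1/2}$ and $|h_\theta''|\le C\Delta^{-3/2}$, uniformly in $\theta$. Integrating by parts once on the whole circle, and a second time on $\{\Delta>1/|k|\}$, we obtain $|\hat h_\theta(k)|\le C|k|^{-3/2}$.

Since $k\|k\gamma\|$ is bounded below for $k\ge1$, the points $k\gamma\bmod1$ with $0\le k<2K$ are separated by at least a constant times $1/K$. Hence $\sum_{K\le k<2K}\|k\gamma\|^{-1}\le CK\log(2K)$. Summing \eqref{eqn:delay} by means of the Fourier series of $h_\theta$ gives
\begin{equation}\label{eqn:bounded}
|\Phi_n'(\theta)-cn\cos\theta|\le\sum_{k\ne0}\frac{|\hat h_\theta(k)|}{2\|k\gamma\|}\le C\qquad\text{for all }n\in\Z,\ |\theta|\le\theta_0.
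\end{equation}

\subsection{The wave packet}
Take a smooth nonzero function $g\ge0$ supported in $(-\theta_0,\theta_0)$, and define
\[
u(j,t)=\int g(\theta)e^{2it\sin\theta}\Psi_\theta(j)\,d\theta.
\]
For $|\theta|\le\theta_0$, the distance $|e^{i\theta}-\alpha_n|$ is bounded below uniformly in $n$. So by \eqref{eqn:Psi} and \eqref{eqn:bounded}, for $j\in\{2n,2n+1\}$ the function $e^{icn\sin\theta}\Psi_\theta(j)$ and its $\theta$-derivative are uniformly bounded. One integration by parts gives
\[
|u(j,t)|\le\frac C{1+|2t-cn|}.
\]
Thus $u(\cdot,t)$ is bounded in $\ell^2(\Z)$ and solves $i\partial_tu=Hu$ in each coordinate. As $H$ is bounded, $u(\cdot,t)=e^{-itH}\psi$ with $\psi=u(\cdot,0)$. We have $\psi\ne0$ because $\psi(0)=\int g>0$. This proves \eqref{eqn:soliton} with $v=4/c$.

Finally, \eqref{eqn:soliton} shows that an interval of fixed length around $vt$ carries at least half of $\|\psi\|^2$ at every time. Hence $\inf_t\|\psi_t\|_\infty>0$. \qed

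\end{document}
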